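\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Polynomial-like restrictions via Green's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levin proved that if a full completely invariant compact set of a backward invariant analytic map contains the postcritical set, then it is the filled Julia set of a polynomial-like restriction. We give a short proof. The restriction is cut out by a level curve of a finite sum of push-forwards of Green's function. The argument also shows that the assumption on the postcritical set is redundant, and it covers maps with disconnected domains.
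\end{abstract}

\maketitle

\section{Introduction and main results}

By the work of Douady and Hubbard \cite{DH}, a proper holomorphic map between two disks behaves like a polynomial once the first disk is compactly contained in the second. If the disks are not nested, one asks whether they can be shrunk so as to become nested. For the following class of maps, Levin \cite{L} showed that it suffices to find a suitable invariant compact set. The purpose of this note is to give a short proof of his theorem.

Jordan domains are understood to be bounded subsets of $\C$.

\begin{definition}[\cite{L}]\label{d-bi}
Let $U_0,U_{-1},U_{-2},\dots$ be Jordan domains and let $g$ be holomorphic on $\bigcup_{i\ge1}U_{-i}$. We call $g$ a backward invariant (BI) map of degree $d\ge2$ if:
\begin{itemize}
\item each $g:U_{-i-1}\to U_{-i}$, $i\ge0$, is proper of degree $d$;
\item the set $C_g$ of critical points of $g|_{U_{-1}}$ lies in every $U_{-i-1}$, and the set $P_g=\overline{\bigcup_{n>0}g^n(C_g)}$ lies in every $U_{-i}$, $i\ge0$;
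\item there is no point $c$ with $P_g=g^{-1}(c)=\{c\}$.
\end{itemize}
\end{definition}

We write $g_i^{-n}(w)$ for the fiber of $g^n:U_{-i-n}\to U_{-i}$ over $w$. Its points are counted with multiplicity, so there are $d^n$ of them. By the Riemann--Hurwitz formula, $C_g$ is the whole critical set of each $g:U_{-i-1}\to U_{-i}$. Hence the critical values of $g^n:U_{-n}\to U_0$ belong to $P_g$.

\subsection{Polynomial-like restrictions}
A \emph{polynomial-like (PL) restriction} of $g$ is a map $g:V'\to V$, where $V\subset U_0$ and $V'=g_0^{-1}(V)$ are topological disks with $P_g\subset V'\subset\overline{V'}\subset V$. Such a map is proper of degree $d$. Its \emph{filled Julia set} consists of the points whose orbits never leave $V'$.

A compact set $K$ is \emph{full} if $\C\setminus K$ is connected, and \emph{completely invariant} if $g^{-1}(K)=K$.

\subsection{Main result}

\begin{theorem}[{\cite[Theorem 1.1]{L}}]\label{thm-m}
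Let $g$ be a BI map, and let $K\subset\bigcap_{i\ge0}U_{-i}$ be a full completely invariant compact set containing $P_g$. Then $K$ is connected and is the filled Julia set of a PL restriction of $g$.
\end{theorem}

A few additional lines remove one of the hypotheses.

\medskip\noindent
{\bf Complement to Theorem \ref{thm-m}.}
{\it Every non-empty full completely invariant compact set $K\subset\bigcap_{i\ge0}U_{-i}$ of a BI map contains $P_g$.}

\begin{remark}
Earlier criteria for the existence of a PL restriction include McMullen's \cite[Section 5.5]{mcm}, which requires an annulus of large modulus around $P_g$, and \cite[Theorem B]{BOPT}, which starts from an invariant continuum of a polynomial. In Theorem \ref{thm-m} the set $K$ is not assumed to be connected. A special case of the theorem is applied to complex bounds in \cite{L-cb}.
\end{remark}

\begin{remark}
The only other proof of Theorem \ref{thm-m} known to us is the original one. It reduces the problem, by normal families and the Straightening Theorem, to a statement on repelling periodic points, and then distinguishes connected and disconnected $K$. In the second case it obtains $\capa K>0$ from an entropy bound, the Variational Principle and the dimension formula for invariant measures. It then passes to the universal cover of the complement of $K$, builds a Lusin--Privalov domain there, and applies a boundary distortion estimate for univalent maps. A further argument descends from an iterate of $g$ to $g$.

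We keep from \cite{L} the idea of using the capacity and Green's function of $K$. None of the other tools just listed is needed. We use Harnack's inequality and the four textbook facts (P1)--(P4) stated in Appendix \ref{a-pot}.
\end{remark}

The heart of the proof is an explicit function which increases along orbits near $K$.

\begin{theorem}\label{thm-mainstep}
Let $g$ be a BI map and let $K\subset\bigcap_{i\ge0}U_{-i}$ be a non-empty full completely invariant compact set. Then $\capa K>0$. Let $G$ be Green's function of $K$ with pole at infinity, and put
\[
H_n(w)=\sum_{x\in g_0^{-n}(w)}G(x),\qquad w\in U_0,\ n\ge0 .
\]
For some $N\ge1$ and $\lambda\in(0,1)$, the function $F=H_0+\dots+H_{N-1}$ is continuous and subharmonic in $U_0$, vanishes exactly on $K$, and satisfies $F\le\lambda\, F\circ g$ in a neighborhood of $K$.
\end{theorem}

The idea is as follows. Push-forward preserves the Riesz mass, so the functions $H_n$ stay bounded although $H_n$ has $d^n$ terms. For large $N$, the sum of $F$ over the $d$ preimages of $w$ is therefore almost equal to $F(w)$. Since $d\ge2$, each single preimage gets less than $F(w)$. The PL restriction is then given by a sublevel set of $F$.

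\begin{remark}
Summing over preimages and averaging is a known way to construct an invariant harmonic measure for maps which are already (generalized) polynomial-like; see Zdunik \cite{Z} and Balogh, Popovici and Volberg \cite{BPV}. Here this device produces the polynomial-like structure itself. Our bound for the capacity is a local version of the classical computation for polynomials, cf.\ \cite[Theorem 5.2.5]{R} and \cite{B}.
\end{remark}

\subsection{Generalized BI maps}
The same proof gives the second theorem of \cite{L} on PL restrictions. A \emph{generalized PL map} is a proper holomorphic map $V'\to V$, where $V$ is a topological disk and $V'$ is a finite union of topological disks whose closures are disjoint and lie in $V$.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{L}}]\label{thm-gen}
Let $U_0$ be a Jordan domain and let each $U_{-i}$, $i\ge1$, be a finite disjoint union of Jordan domains, with $U_{-1}$ disconnected. Let $g$ be holomorphic on $\bigcup_{i\ge1}U_{-i}$, with every $g:U_{-i-1}\to U_{-i}$ proper of degree $d$. Let $K\subset\bigcap_{i\ge0}U_{-i}$ be a non-empty full completely invariant compact set which contains all critical values of $g$. Then:
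\begin{enumerate}
\item for every Jordan domain $D$ with $K\subset D\subset\overline D\subset U_0$ and all large $m$, the map $g^m:g_0^{-m}(D)\to D$ is a generalized PL map with filled Julia set $K$;
\item $K$ has a neighborhood $V\subset U_0$, a finite union of topological disks with disjoint closures, such that $\overline{g_0^{-1}(V)}\subset V$.
\end{enumerate}
\end{theorem}

\subsection{Description of the paper}
Section \ref{s-bi} contains three elementary lemmas, the last of which shows that $\capa K>0$. We prove Theorem \ref{thm-mainstep} in Section \ref{s-step} and deduce Theorem \ref{thm-m} in Section \ref{s-m}. Sections \ref{s-compl} and \ref{s-gen}, which are not needed for Theorem \ref{thm-m}, treat the Complement and Theorem \ref{thm-gen}.

\section{On BI maps}\label{s-bi}

In this section and the next, $g$ and $K$ are as in Theorem \ref{thm-mainstep}. The first lemma is standard.

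\begin{lemma}\label{l-disk}
If $D$ is a topological disk and $P_g\subset D\subset U_0$, then $g_0^{-n}(D)$ is a topological disk.
\end{lemma}

\begin{proof}
Since $D$ and $U_{-n}$ are simply connected, so is each component of $g_0^{-n}(D)$, by the argument principle. If there are $k$ components, then by the Riemann--Hurwitz formula they contain $d^n-k$ critical points of $g^n$. But they contain all $d^n-1$ critical points of $g^n:U_{-n}\to U_0$. So $k=1$.
\end{proof}

Symmetric polynomials of the points of a fiber of a proper holomorphic map depend holomorphically on the base point. Thus
\[
Q_n(z,w)=\prod_{x\in g_0^{-n}(w)}(z-x)
\]
is holomorphic on $\C\times U_0$. Since $Q_n(z,g^n(z))=0$, we have
\begin{equation}\label{eq-Q}
Q_n(z,w)=(g^n(z)-w)\,u_n(z,w)
\end{equation}
with $u_n$ holomorphic on $U_{-n}\times U_0$. Moreover, $u_n$ \emph{has no zeros}: for fixed $w$, the functions $Q_n(\cdot,w)$ and $g^n-w$ have the same zeros in $U_{-n}$, with the same multiplicities.

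The domains $U_{-i}$ need not be nested, so $g_0^{-n}$ is not a priori an iterate of $g_0^{-1}$. The next lemma says that it is one on a fixed neighborhood of $K$. (With a neighborhood depending on $n$, this appears in \cite[Lemma 3.1]{L}.)

\begin{lemma}\label{l-iter}
There is an open set $W$ with $K\subset W\subset\overline W\subset U_0$ and $g_0^{-1}(\overline W)\subset U_0$ such that, counting multiplicities,
\begin{equation}\label{eq-iter}
g_0^{-n-1}(w)=\bigcup_{x\in g_0^{-1}(w)}g_0^{-n}(x)\qquad\text{for all }w\in\overline W,\ n\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $O$ be the union of the components of $U_0\cap U_{-1}$ which meet $K$. By properness and complete invariance, $g_0^{-1}(\overline W)\subset O$ for a small enough neighborhood $W$ of $K$. By definition, \eqref{eq-iter} holds with $g_1^{-n}(x)$ in place of $g_0^{-n}(x)$. So it suffices to show that these two fibers coincide for $x\in O$.

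Fix $n$. If $x$ is close enough to $K$, both fibers lie in the neighborhood $U_{-n}\cap U_{-n-1}$ of $K$. Both then consist of the roots of $g^n(z)=x$ in this set, so they coincide. By the identity theorem, their elementary symmetric functions agree on all of $O$.
\end{proof}

\begin{lemma}\label{l-cap}
$\capa K>0$.
\end{lemma}

\begin{proof}
First, $K$ is infinite. Indeed, suppose that it has $k$ points. As $g|_{U_{-1}}$ has $d-1$ critical points, counting preimages gives $k\ge dk-(d-1)$. So $K=\{c\}=g^{-1}(c)$. Then $c$ is a fixed point of local degree $d$ and $P_g=\{c\}$, contrary to Definition \ref{d-bi}.

Let $t_m$ be the minimum of $\max_K|q|$ over the polynomials $q(z)=\prod_{j=1}^m(z-a_j)$ with all $a_j\in K$, and let $q$ attain it. As $K$ is infinite, $t_m>0$. Put $C=\max_{K\times K}1/|u_1|$. By \eqref{eq-Q}, for every $w\in K$,
\[
\prod_{j=1}^m|w-g(a_j)|\le C^m\prod_{j=1}^m|Q_1(a_j,w)|
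=C^m\prod_{x\in g_0^{-1}(w)}|q(x)|\le C^m t_m^d .
\]
The points $g(a_j)$ lie in $K$, so $t_m\le C^mt_m^d$. Hence $t_m^{1/m}\ge C^{-1/(d-1)}$ for all $m$, and $\capa K\ge C^{-1/(d-1)}$ by (P1).
\end{proof}

\section{Proof of Theorem \ref{thm-mainstep}}\label{s-step}

Let $\mu$ be the equilibrium measure of $K$. Green's function
\[
G(z)=\int\log|z-a|\,d\mu(a)-\log\capa K
\]
is subharmonic in $\C$. By (P2), $G\ge0$, and $G=0$ nearly everywhere on $K$, that is, outside a polar set $Z$. On the connected set $\C\setminus K$ the function $G$ is harmonic and tends to $+\infty$ at infinity, so it is positive there. Consequently,
\begin{equation}\label{eq-level}
\text{each neighborhood of $K$ contains $\{G\le\delta\}$ for some $\delta>0$.}
\end{equation}
By complete invariance, $H_n$ is positive on $U_0\setminus K$ and vanishes on $K\setminus g^n(Z)$. So $H_n=0$ nearly everywhere on $K$, by (P3).

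\subsection{The push-forwards are bounded}

\begin{lemma}\label{l-bound}
The functions $H_n$ are subharmonic in $U_0$ and harmonic in $U_0\setminus K$. On each compact subset of $U_0$ they are bounded uniformly in $n$.
\end{lemma}

\begin{proof}
We have $H_n(w)=\int\log|Q_n(a,w)|\,d\mu(a)-d^n\log\capa K$. Put $R=\diam U_0$. By \eqref{eq-Q},
\begin{equation}\label{eq-riesz}
H_n(w)=h_n(w)+\int\log\frac{|w-g^n(a)|}{R}\,d\mu(a),
\end{equation}
where $h_n(w)$ differs by a constant from $\int\log|u_n(a,w)|\,d\mu(a)$ and so is harmonic in $U_0$. This proves the first assertion. The integrand in \eqref{eq-riesz} is non-positive, hence $0\le H_n\le h_n$.

Integrate \eqref{eq-riesz} against $d\mu(w)$. The left side gives $0$ by (P3). So, by Fubini's theorem,
\[
\min_K h_n\le\int h_n\,d\mu=\log\frac{R}{\capa K}-\int G(g^n(a))\,d\mu(a)\le\log\frac{R}{\capa K}.
\]
Harnack's inequality in $U_0$ now bounds the $h_n$ uniformly on compact sets.
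\end{proof}

\subsection{The choice of $N$}

Take $W$ from Lemma \ref{l-iter} and let $E=\partial W\cup g_0^{-1}(\partial W)$. This is a compact subset of $U_0\setminus K$, and $U_0\setminus K$ is connected because $K$ is full. Put $m_n=\min_EH_n>0$. By Harnack's inequality, $\max_EH_n\le Am_n$ with $A$ independent of $n$.

The ratio $m_N/(m_0+\dots+m_{N-1})$ tends to $0$. This is clear if $\sum m_n$ converges; if it diverges, it follows from Lemma \ref{l-bound}. We may therefore fix $N$ so that $F=H_0+\dots+H_{N-1}$ satisfies
\begin{equation}\label{eq-N}
\max_EH_N\le\min_EF .
\end{equation}
By \eqref{eq-iter}, the sum of $H_n$ over $g_0^{-1}(w)$ equals $H_{n+1}(w)$ for $w\in\overline W$. As $H_0=G$, we get
\[
\sum_{x\in g_0^{-1}(w)}F(x)=F(w)-G(w)+H_N(w).
\]
Let $w\in\partial W$. The sum has $d\ge2$ terms, and by \eqref{eq-N} each of them is at least $H_N(w)$. Hence each of them is at most $F(w)-G(w)$. Choose $\lambda\in(0,1)$ with $F-G\le\lambda F$ on the compact set $\partial W$. Then $F\le\lambda\,F\circ g$ on $g_0^{-1}(\partial W)$, which contains the boundary of $W'=g_0^{-1}(W)$.

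\subsection{The maximum principle}

The function $F-\lambda\,F\circ g$ is harmonic in $W'\setminus K$ and non-positive on $\partial W'$. It does not exceed $F$, which is bounded on $W'$, upper semicontinuous, and zero nearly everywhere on $K$. By (P4), $F\le\lambda\,F\circ g$ in $W'\setminus K$. The same inequality holds wherever $F=0$, so by (P3) it holds almost everywhere in $W'$. Both sides are subharmonic, hence are pointwise limits of their averages over small disks. Therefore
\begin{equation}\label{eq-lyap}
F(x)\le\lambda F(g(x))\qquad\text{for all }x\in g_0^{-1}(W).
\end{equation}
In particular $\max_KF\le\lambda\max_KF$, so $F=0$ on all of $K$. Being non-negative and upper semicontinuous, $F$ is continuous at the points of $K$. Off $K$ it is positive and harmonic. \qed

\section{Proof of Theorem \ref{thm-m}}\label{s-m}

We keep the notation of Section \ref{s-step}.

\medskip\noindent
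{\bf Step 1: a backward invariant neighborhood.}
By \eqref{eq-level}, choose $\eps>0$ with $\{G\le\eps\}\subset W$, and put
\[
\Omega=\{z\in U_0: F(z)<\eps\}.
\]
This is an open neighborhood of $K$, and $\overline\Omega\subset W$ because $G\le F$. By \eqref{eq-lyap},
\begin{equation}\label{eq-nest}
g_0^{-1}(\overline\Omega)\subset\Omega .
\end{equation}
Induction on $n$, using \eqref{eq-iter} and \eqref{eq-lyap}, shows that $g_0^{-n}(\Omega)\subset\Omega$ and
\begin{equation}\label{eq-decay}
G(x)\le F(x)\le\lambda^nF(w)\qquad\text{for }w\in\Omega,\ x\in g_0^{-n}(w).
\end{equation}

\noindent
{\bf Step 2: $K$ is connected.}
Fix a point $w_0\in\Omega\setminus K$ and a Jordan domain $D$ with $K\subset D\subset\overline D\subset U_0$. Let
\[
M_n(w)=\max\{G(x):x\in g_0^{-n}(w)\}.
\]
By \eqref{eq-decay}, $M_n(w_0)\le\lambda^n\eps$. A round disk in $U_0\setminus K$ contains no critical values of $g^n$, since $P_g\subset K$. On such a disk, $M_n$ is the maximum of the positive harmonic functions $G\circ\psi$, where $\psi$ runs over the branches of $g_0^{-n}$. By Harnack's inequality, the values of $M_n$ on the concentric disk of half the radius differ by a factor of at most $9$. Finitely many such smaller disks have a connected union which covers $\{w_0\}\cup\partial D$. Hence $M_n\le A_D\lambda^n$ on $\partial D$, with $A_D$ independent of $n$. The maximum principle for $G$ gives
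\begin{equation}\label{eq-shrink}
G\le A_D\lambda^n\quad\text{on }g_0^{-n}(\overline D).
\end{equation}
By \eqref{eq-level}, every neighborhood of $K$ thus contains $g_0^{-n}(D)$ for large $n$. This set contains $K$ and is connected by Lemma \ref{l-disk}. So $K$ is connected.

\medskip\noindent
{\bf Step 3: the PL restriction.}
Let $V$ be the component of $\Omega$ containing $K$. The interior of a Jordan curve in $V$ lies in $U_0$, and $F<\eps$ there by the maximum principle. So $V$ is a topological disk. By Lemma \ref{l-disk}, so is $V'=g_0^{-1}(V)$. The set $\overline{V'}$ is connected, contains $K$, and lies in $\Omega$ by \eqref{eq-nest}. Hence
\[
P_g\subset K\subset V'\subset\overline{V'}\subset V,
\]
and $g:V'\to V$ is a PL restriction.

Orbits of points of $K$ stay in $V'$. Conversely, if the orbit of $z$ stays in $V'$, then \eqref{eq-lyap} gives $F(z)\le\lambda^nF(g^n(z))\le\lambda^n\eps$ for all $n$. So $F(z)=0$, that is, $z\in K$. \qed

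\begin{remark}
The main step of the original proof, \cite[Theorem 1.2]{L}, says that repelling fixed points of $g^n:U_{-n}\to U_0$ do not accumulate in $U_0\setminus K$ as $n\to\infty$. This is immediate from \eqref{eq-shrink}, because a fixed point in $D$ belongs to $g_0^{-n}(D)$.
\end{remark}

\section{Proof of the Complement to Theorem \ref{thm-m}}\label{s-compl}

The inclusion $P_g\subset K$ was not used before Step 2. Let $L$ be the union of $K\cup P_g$ with the bounded components of its complement. It is a full compact subset of every $U_{-i}$.

We claim that $\Omega\not\subset L$. Otherwise, all $g^n$ map $\Omega$ into the bounded set $U_0$, and so are equicontinuous near $K$. As $g^n(K)\subset K$, a point $z\in\Omega\setminus K$ close enough to $K$ then lies in $g_0^{-n}(\Omega)$ for all $n$. By \eqref{eq-decay}, $G(z)=0$, a contradiction.

Now choose $w_0\in\Omega\setminus L$ and $D\supset L$ in Step 2, and take the disks in the connected set $U_0\setminus L$. This gives \eqref{eq-shrink} again. Since $P_g\subset g_0^{-n}(D)$ for all $n$, we get $G=0$ on $P_g$. Hence $P_g\subset K$. \qed

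\section{Proof of Theorem \ref{thm-gen}}\label{s-gen}

Now $g|_{U_{-1}}$ has at most $d-2$ critical points. The inequality $k\ge dk-(d-2)$ fails for all $k\ge1$, so $K$ is again infinite. With this change, the proofs of Lemmas \ref{l-iter} and \ref{l-cap}, of Theorem \ref{thm-mainstep}, and of \eqref{eq-nest}--\eqref{eq-shrink} apply word for word.

(1) By \eqref{eq-shrink}, $g_0^{-m}(\overline D)\subset D\cap\Omega$ for large $m$. The components of $g_0^{-m}(D)$ are simply connected, as in Lemma \ref{l-disk}. Their closures are disjoint, because $g^m$ has no critical values on the Jordan curve $\partial D$. If the $g^m$-orbit of $z$ stays in $g_0^{-m}(D)$, then \eqref{eq-decay} gives $F(z)\le\lambda^{mj}\eps$ for all $j$. So the filled Julia set is $K$.

(2) Choose $\eps$ in Step 1 to be a regular value of $F|_{U_0\setminus K}$. Let $V$ be the union of the finitely many components of $\Omega$ which meet $K$. They are topological disks, as in Step 3, and their closures are disjoint by the choice of $\eps$. Each of the finitely many components of $g_0^{-1}(V)$ is mapped onto a component of $V$, and therefore meets $K$. Its closure lies in $\Omega$ by \eqref{eq-nest}, and hence in $V$. \qed

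\appendix

\section{Classical facts of potential theory}\label{a-pot}

Let $X\subset\C$ be a non-empty compact set and let $\capa X$ be its logarithmic capacity. In this note a set is called \emph{polar} if it is a countable union of compact sets of zero capacity. \emph{Nearly everywhere} means outside a polar set.

\begin{enumerate}
\item[(P1)] (Fekete--Szeg\H{o}; \cite[Theorems 5.5.2 and 5.5.4]{R}.) Let $t_m$ be the minimum of $\max_X|q|$ over the monic polynomials $q$ of degree $m$ with all zeros in $X$. Then $t_m^{1/m}\to\capa X$.

\item[(P2)] (Frostman; \cite[Theorem 3.3.4]{R}.) If $\capa X>0$, then the equilibrium measure $\mu$, a probability measure on $X$, satisfies $\int\log|z-a|\,d\mu(a)\ge\log\capa X$ for all $z\in\C$, with equality nearly everywhere on $X$.

\item[(P3)] (\cite[Section 3.2 and Theorem 5.3.1]{R}.) Polar sets have zero area and zero $\mu$-measure. A Lipschitz map on $X$, in particular a map holomorphic near $X$, sends polar subsets of $X$ to polar sets.

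\item[(P4)] (Extended maximum principle; \cite[Theorem 3.6.9]{R}.) Let $v$ be subharmonic and bounded above in a bounded open set $B\subset\C$. If $\limsup_{z\to\zeta}v(z)\le0$ for nearly every $\zeta\in\partial B$, then $v\le0$ in $B$.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{BPV} Z. Balogh, I. Popovici and A. Volberg, \emph{Conformally maximal polynomial-like dynamics and invariant harmonic measure}, Ergodic Theory Dynam. Systems 17 (1997), 1--27.

\bibitem{BOPT} A. Blokh, L. Oversteegen, R. Ptacek and V. Timorin, \emph{Quadratic-like dynamics of cubic polynomials}, Comm. Math. Phys. 341 (2016), 733--749; arXiv:1305.5799.

\bibitem{B} H. Brolin, \emph{Invariant sets under iteration of rational functions}, Ark. Mat. 6 (1965), 103--144.

\bibitem{DH} A. Douady and J. H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. (4) 18 (1985), 287--343.

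\bibitem{L} G. Levin, \emph{Polynomial-like dynamics of analytic maps}, arXiv:2508.17308 (2025).

\bibitem{L-cb} G. Levin, \emph{A simple proof of Sullivan's complex bounds}, arXiv:2601.21326 (2026).

\bibitem{mcm} C. T. McMullen, \emph{Complex Dynamics and Renormalization}, Ann. of Math. Studies 135, Princeton University Press, 1994.

\bibitem{R} T. Ransford, \emph{Potential Theory in the Complex Plane}, London Math. Soc. Student Texts 28, Cambridge University Press, 1995.

\bibitem{Z} A. Zdunik, \emph{Harmonic measure on the Julia set for polynomial-like maps}, Invent. Math. 128 (1997), 303--327.

\end{thebibliography}

\end{document}
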